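\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\ann}{\mathrm{Ann}\,}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{cond}{Condition}

\title{The classification of vertex operator algebras\\ generated by Ising vectors of $\sigma$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

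\begin{document}
\maketitle

\begin{abstract}
We classify all vertex operator algebras (VOAs) generated by Ising vectors of $\sigma$-type. Nothing is assumed about the spaces of weight at most one, nor about simplicity, self-duality or unitarity. The indecomposable ones are the fixed point algebras $(U\otimes Z)^\Gamma$, where the unitary rational VOA $U$ and the elementary abelian $2$-group $\Gamma$ come from an explicit list and $Z$ is a finite dimensional local algebra. Such VOAs have no negative weights and are $C_2$-cofinite. In contrast with those of OZ-type, they need not be simple, even when they are of CFT-type.
\end{abstract}

\section{Introduction}

Let $V=\bigoplus_{n\in\Z}V_n$ be a vertex operator algebra (VOA) over $\C$. We only require that the $V_n$ are finite dimensional and vanish for $n\ll0$. One says that $V$ is of \emph{CFT-type} if $V_n=0$ for $n<0$ and $V_0=\C\vac$, and of \emph{OZ-type} if moreover $V_1=0$. A vector $e\in V_2$ is an \emph{Ising vector} if it is the conformal vector of a subalgebra $\la e\ra\cong L(1/2,0)$. It is of \emph{$\sigma$-type} if the $\la e\ra$-module $L(1/2,1/16)$ does not occur in $V$. In that case $\sigma_e=\exp(2\pi i\,e_{(1)})$ is an automorphism of $V$ (cf.~\cite{Mi}).

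When $V$ is of OZ-type, Miyamoto \cite{Mi} showed that the $\sigma_e$ generate a 3-transposition group, and Matsuo \cite{Ma} classified these groups under a positivity assumption. Building on \cite{JL,JLY1,LSY}, Jiang, Lam and Yamauchi \cite{JLY2} then proved that a VOA of OZ-type generated by Ising vectors of $\sigma$-type is a tensor product of algebras from the list
\begin{equation}\label{eq:JLY}
K(A_n,2)\ (n\ge1),\quad K(E_n,2)\ (n=6,7,8),\quad V_{\sqrt2R}^+,\quad \mathrm{Com}(K(A_2,2),V_{\sqrt2E_8}^+).
\end{equation}
Here $K(\,\cdot\,,2)$ is the parafermion VOA of level two and $R$ is an irreducible root lattice of rank at least two. These VOAs are simple, rational, $C_2$-cofinite and unitary, and their $\sigma$-involutions generate finite groups.

The OZ condition makes $V_2$ a commutative algebra in which two distinct Ising vectors of $\sigma$-type have only two relative positions. Without it, Ising vectors move in continuous families, and there is no a priori bound on the order of the pole in their operator product. Desmet and Olyslager \cite{DO} recently computed the fusion law of an Ising vector in a VOA of strong CFT-type with $V_1\ne0$, and gave examples of $\sigma$-type in lattice and affine VOAs.

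In this article we remove the OZ condition entirely. Let $F^+(n)$ be the even part of the superalgebra of $n$ free fermions. Table~1 lists pairs of a VOA $U$ and a group $\Gamma$ of automorphisms; the actions are specified in Section~\ref{sec:ex}. We call a tensor product of VOAs from the first column \emph{standard}. The empty product $\C$ is allowed.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c}
\begin{array}{|c|c|c|}
\hline
U&\Gamma&U^\Gamma\\ \hline
\text{a VOA in \eqref{eq:JLY}}&1&U\\ \hline
F^+(n),\ n=n_1+\dots+n_r\ge2,\ r\ge1&2^{r-1}&F^+(n_1)\otimes\dots\otimes F^+(n_r)\\ \hline
V_{\sqrt2R},\ R\text{ an irreducible root lattice}&1,\ 2&U,\ V_{\sqrt2R}^+\\ \hline
V_{A_1}^{\otimes m},\ m\ge3&1,\ 2,\ 2^2&U,\ V_{\sqrt2D_m},\ V_{\sqrt2D_m}^+\\ \hline
V_{D_4}&2^2,\ 2^3&V_{\sqrt2D_4},\ V_{\sqrt2D_4}^+\\ \hline
\end{array}\\
\text{Table 1: The basic pairs }(U,\Gamma)
\end{array}
\]

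\begin{mthm}\label{thm:main}
An indecomposable VOA is generated by Ising vectors of $\sigma$-type if and only if it is isomorphic to $(U\otimes Z)^\Gamma$, where
\begin{enumerate}
\item[\textup{(i)}] $U=U^{(1)}\otimes\dots\otimes U^{(s)}$ and $\Gamma=\Gamma_1\times\dots\times\Gamma_s$ for pairs $(U^{(k)},\Gamma_k)$ from Table~1;
\item[\textup{(ii)}] $Z$ is a finite dimensional local commutative $\C$-algebra with an action of $\Gamma$, and $Z$ is generated by the eigenspaces $Z^\chi$ of those characters $\chi$ that occur in $U_1$.
\end{enumerate}
A direct sum of two or more indecomposable VOAs is generated by Ising vectors of $\sigma$-type if and only if each summand is and the central charge is greater than $1/2$.
\end{mthm}

Here $Z$ is regarded as a vertex algebra of weight zero. As in \cite{JLY2}, ``generated'' means generated as a vertex algebra. We do not claim that the list is free of repetitions.

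\begin{mcor}\label{cor:main}
Let $V$ be a VOA generated by Ising vectors of $\sigma$-type. Then $V_n=0$ for $n<0$, $V_0$ is the center of $V$, and $V$ is $C_2$-cofinite. If $V=(U\otimes Z)^\Gamma$ is as in Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[\textup{(1)}] $V$ is a split extension of the standard VOA $U^\Gamma$ by a nilpotent ideal. It is simple if and only if it is rational, if and only if $Z=\C$. In that case it is unitary.
\item[\textup{(2)}] $V$ is of CFT-type if and only if $Z^\Gamma=\C$.
\item[\textup{(3)}] $V$ is of OZ-type if and only if $V_1=0$, if and only if its $\sigma$-involutions generate a finite group.
\end{enumerate}
\end{mcor}

Thus the simplicity proved in \cite{JLY2} already fails for CFT-type. For example, $V_{\sqrt2R}^+\oplus tV_{\sqrt2R}^-$ with $t^2=0$ is generated by Ising vectors of $\sigma$-type. The grading restrictions cannot be dropped from Theorem~\ref{thm:main}, as the lattice vertex algebra $V_{\sqrt2E_{10}}$ shows. For simple algebras, however, even the conformal vector is automatic.

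\begin{mthm}\label{thm:simple}
Let $V$ be a simple $\Z$-graded vertex algebra whose weight spaces are finite dimensional and vanish in sufficiently negative weights. If $V$ is generated by Ising vectors of $\sigma$-type, then it is a standard VOA.
\end{mthm}

This applies to every simple graded quotient of the subalgebra generated by any set of Ising vectors of $\sigma$-type in any VOA.

The proof of Theorem~\ref{thm:main} has four steps. The classification in \cite{JLY2} is used as an input and is not reproved.

\textbf{Step 0:} For each generator $e$ we adjoin a fermion $\psi$ with $e=\frac12\psi_{(-2)}\psi$. The result is a generalized vertex algebra $\A\supset V$ generated in weight $1/2$, so that $\A_{\le1/2}$ is closed under singular operator products.

\textbf{Step 1:} An Engel type argument shows that the image of $\A$ on an irreducible module has no negative weights and no null fermions. From this we deduce that the image of $V$ is standard.

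\textbf{Step 2:} The conformal vector of a standard VOA is a positive combination of Ising vectors. Taking traces, we show that $\A$ itself has no negative weights and that $\A_0$ is essentially the algebra $Z$.

\textbf{Step 3:} We split off $Z$ equivariantly and determine the pairs $(U,\Gamma)$.

For one Ising vector, Step 0 amounts to the commutant superalgebra studied by Yamauchi \cite{Y}. Coupled fermions attached to level two parafermions appear in the work of Noyvert \cite{N} and Bouwknegt and Han \cite{BH}. The comparison of traces of Ising vectors and of the conformal vector on a top level is an idea from \cite{JLY2}.

Section 2 contains preliminaries and the examples. Step 0 is carried out in Section 3. Section 4 treats algebras generated by free fermion subalgebras. Section 5 contains Step 1, Theorem~\ref{thm:simple} and the positivity of weights. The classification is completed in Section 6.

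\section{VOAs generated by Ising vectors of $\sigma$-type}

A \emph{graded vertex algebra} will mean a $\Z$-graded vertex algebra with the two grading restrictions of Theorem~\ref{thm:simple}. Ideals are graded. We write $T$ for the translation operator and $\Delta$ for the weight operator. A conformal vector $\w$ must satisfy $\w_{(0)}=T$ and $\w_{(1)}=\Delta$, and it suffices to check this on generators. The algebra is indecomposable exactly when the commutative algebra $V_0\cap\ker T$ is local. In a VOA, a vector commuting with $\w$ lies in $V_0\cap\ker T$.

\begin{cond}\label{cond}
$V$ is a graded vertex algebra generated by Ising vectors of $\sigma$-type.
\end{cond}

Since $\dim V_2<\infty$, finitely many generators suffice. We use the following known facts.
\begin{enumerate}
\item[(F1)] Every weak $L(1/2,0)$-module is a direct sum of the modules $L(1/2,h)$ with $h=0,1/2,1/16$ \cite{DMZ,DLM}. Hence $e_{(1)}$ is semisimple, its eigenvalues are non-negative and different from $1$, and its kernel is the commutant of $e$.
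\item[(F2)] A simple subVOA $U$ and a subalgebra $B$ commuting with it generate $B\otimes U$. Indeed, every $U$-submodule of $B\otimes U$ has the form $I\otimes U$.
\item[(F3)] If a finite abelian group $\Gamma$ acts faithfully on a simple VOA $U$, then every eigenspace $U^\chi$ is a non-zero irreducible $U^\Gamma$-module, and $U^\chi\cdot U^{\chi'}=U^{\chi\chi'}$ \cite{DM}.
\end{enumerate}

Suppose that $V_n=0$ for $n<0$ and $TV_0=0$, and let $e$ be of $\sigma$-type. Then $V_1$ consists of sums of highest weight vectors for $\la e\ra$ of weights $0$ and $1/2$. For $u\in V_1$, skew-symmetry gives $u_{(0)}e=Te_{(1)}u-e_{(0)}u$, whence
\begin{equation}\label{eq:eue}
e_{(2)}u_{(0)}e=2e_{(1)}^2u-2e_{(1)}u=-e_{(1)}u .
\end{equation}

The next lemma, based on the formula for $\w$ in \cite[Section 2]{JLY2}, lets us apply \eqref{eq:JLY} when no conformal vector is given.

\begin{lem}\label{lem:OZ}
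Let $V$ be a graded vertex algebra of OZ-type, generated by a set $E$ of Ising vectors of $\sigma$-type with $\sigma_eE=E$ for all $e\in E$. Then $E$ is finite, and $V$ has a conformal vector $\sum_{e\in E}c_ee$ with all $c_e>0$. In particular, $V$ is a tensor product of VOAs in \eqref{eq:JLY}.
\end{lem}

\begin{proof}
In the commutative algebra $V_2$, each $e/2$ is a primitive axis of Jordan type $1/4$. Write $(e|f)\vac=e_{(3)}f$. By \cite[Theorem 1.1]{HRS} (cf.~\cite{Mi}), distinct $e,f\in E$ satisfy either $e_{(1)}f=0$ and $(e|f)=0$, or
\[
e_{(1)}f=\tfrac14(e+f-\sigma_fe),\qquad \sigma_fe=\sigma_ef,\qquad (e|f)=1/32 .
\]
Since $(e|e)=1/4$, an element of $E$ is determined by its inner products with a basis of $\C E$ chosen in $E$. So $E$ is finite.

Let $k_e$ be the number of $f\in E$ with $(e|f)=1/32$. Such $e$ and $f$ are conjugate, so $k_e=k_f$. Therefore $\w=\sum_e\frac{8}{k_e+8}e$ satisfies $f_{(1)}\w=2f$ for all $f\in E$. By (F1), $\w-f$ commutes with $f$. Hence $\w_{(0)}=T$ and $\w_{(1)}=\Delta$ on $E$, and $\w$ is a conformal vector. The last claim is the main theorem of \cite{JLY2}.
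\end{proof}

\subsection{Examples}\label{sec:ex}

\paragraph{Free fermions.}
Let $F(n)=F^+(n)\oplus F^-(n)$ be the superalgebra generated by $\C^n$ in weight $1/2$, with $a_{(0)}a'=(a|a')\vac$. Each unit vector $a$ gives an Ising vector $e_a=\frac12a_{(-2)}a$ of $\sigma$-type, and $\sigma_{e_a}$ is induced by the reflection in $a$. The sum of the $e_a$ over an orthonormal basis is the conformal vector. One has
\[
F^+(1)=L(1/2,0),\quad F^+(2)=V_{\sqrt2A_1},\quad F^+(4)=V_{A_1}^{\otimes2},\quad F^+(8)=V_{D_4}.
\]
For $n\ge3$, $F^+(n)$ is the simple affine VOA generated by $F^+(n)_1=\mathfrak{so}_n$. By \eqref{eq:eue}, the $e_a$ generate $F^+(n)$ for every $n$. In the second row of Table~1, $\Gamma$ is induced by the sign changes of the summands of $\C^{n_1}\perp\dots\perp\C^{n_r}$.

\paragraph{Lattices.}
The last three rows of Table~1 concern the lattices $L\supset Q$ given by
\[
\sqrt2R\supset\sqrt2R,\qquad \sqrt2\,\Z^m\supset\sqrt2D_m,\qquad \sqrt2D_4^*\supset\sqrt2D_4 .
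\]
Here $U=V_L$. The group $\Gamma$ is $\mathrm{Hom}(L/Q,\pm1)$, or its product with the standard lift $\theta$ of $-1$, or (in the fourth row) trivial.

\begin{lem}\label{lem:ex}
For each pair in Table~1, $U^\Gamma$ is generated by Ising vectors which are of $\sigma$-type on $U$.
\end{lem}

\begin{proof}
The first row is in \cite{JLY2} and the second is clear from the above. The VOA $V_{A_1}^{\otimes m}$ is generated by its tensor factors $F^+(4)$. In the lattice cases $(L|Q)\subset2\Z$. So for $\alpha\in Q$ of norm $4$, $V_L$ is a sum of copies of $F^\pm(2)$ as a module over $V_{\Z\alpha}=F^+(2)$. These subalgebras generate $V_Q$, and the subalgebras $V_{\Z\alpha}^+=F^+(1)^{\otimes2}$ generate $V_Q^+$ (cf.~\cite[Section 2.1]{JLY2}).
\end{proof}

Standard VOAs are simple, of CFT-type, rational, $C_2$-cofinite and unitary (cf.~\cite{DLM,DLin,JLY2}). By Lemma~\ref{lem:ex} they satisfy Condition~\ref{cond}.

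\begin{lem}\label{lem:conf}
If $U$ is standard and $Z$ is a finite dimensional commutative algebra, then $\w_U$ is the only conformal vector of $U\otimes Z$.
\end{lem}

\begin{proof}
Let $\w_U+u$ be another one, so that $u_{(1)}=0$. Skew-symmetry gives $0=u_{(1)}\w_U=2u-TL(1)u$. Thus $u=Tv$ with $v$ of weight one and $v_{(0)}=-u_{(1)}=0$. By \eqref{eq:eue}, $v$ commutes with the Ising generators of $U$, hence with $\w_U$. So $v=0$.
\end{proof}

The following proposition explains condition (ii).

\begin{prop}\label{prop:gen}
Let $(U,\Gamma)$ be as in \textup{(i)} of Theorem~\ref{thm:main}, and let $(Z,\m)$ be any finite dimensional local algebra with an action of $\Gamma$. Let $Z'$ be the subalgebra generated by the $Z^\chi$ with $U_1^\chi\ne0$. Then the Ising vectors of $\sigma$-type of $V=(U\otimes Z)^\Gamma$ generate $V^\flat=(U\otimes Z')^\Gamma$.
\end{prop}

\begin{proof}
Let $V^\circ$ be the subalgebra they generate. It contains $U^\Gamma\otimes1$ by Lemma~\ref{lem:ex}. For $v\in V_1$ it is stable under $\exp v_{(0)}$, hence under $v_{(0)}$. Let $0\ne u\in U_1^\chi$ and $z\in Z^\chi$. Since $u$ does not commute with $\w$, some Ising generator $e$ of $U^\Gamma$ has $e_{(1)}u\ne0$. Then $u_{(0)}e\neq0$ by \eqref{eq:eue}, and $u_{(0)}e\otimes z\in V^\circ$. By (F3) we obtain $U^\chi\otimes z\subset V^\circ$, and then $V^\flat\subset V^\circ$.

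Conversely, let $f$ be an Ising vector of $V$. Put $N^k=(U\otimes\m^k)^\Gamma$ and write $f=e+d$, where $e\in U^\Gamma\otimes1$ is an Ising vector and $d\in N^1$. By skew-symmetry, $f_{(1)}f=2f$ becomes
\[
2(e_{(1)}-1)d=Te_{(2)}d-d_{(1)}d .
\]
Note that $V_1\subset V^\flat$. If $d\in V^\flat+N^k$ with $k\ge1$, then the right side lies in $V^\flat+N^{k+1}$. This space is stable under $e_{(1)}$, so $d\in V^\flat+N^{k+1}$ by (F1). As $\m$ is nilpotent, $f\in V^\flat$.
\end{proof}

\section{Fermionic hulls}

Let $D$ be a finite $\mathbb F_2$-space with a bilinear form $b$. Put $q(x)=b(x,x)$ and $\la x,y\ra=b(x,y)+b(y,x)$, and let $D^\perp$ be the radical of $\la\ ,\,\ra$. In numerical formulas these forms take the values $0$ and $1$.

We consider generalized vertex algebras $\A=\bigoplus_{x\in D}\A^x$ in the sense of \cite{DL,BK}, of the following kind. For $a\in\A^x$, the mode $a_{(n)}$ maps $\A^t$ to $\A^{x+t}$. It is \emph{allowed} on $\A^t$ if $n\in\la x,t\ra/2+\Z$, and it is zero on $\A^t$ otherwise. Locality for $a\in\A^x$ and $p\in\A^y$ reads
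\[
(z-w)^NY(a,z)Y(p,w)=(-1)^{b(x,y)}e^{\pi iN}(w-z)^NY(p,w)Y(a,z)
\]
for large $N\in\la x,y\ra/2+\Z$. Binomials are expanded in non-negative powers of the second variable. All algebras and modules also carry a $\frac12\Z$-grading by weight, bounded below and with finite dimensional pieces. The words \emph{homogeneous}, \emph{graded}, \emph{submodule} and \emph{irreducible} refer to both gradings.

Write $a_r=a_{(r+\wt a-1)}$ for the mode which lowers weights by $r$. Let $v$ be a homogeneous vector of a module such that both modes in $a_rp_sv$ are allowed. For $n\in\la x,y\ra/2+\Z$, the Borcherds identity \cite{DL,BK} is
\begin{equation}\label{eq:B}
\sum_{j\ge0}(-1)^j\binom nj\bigl(a_{r-j}p_{s+j}-\zeta\,p_{s+n-j}a_{r-n+j}\bigr)v=\sum_{j\ge0}\binom mj(a_{(n+j)}p)_{r+s}v,
\end{equation}
where $\zeta=(-1)^{b(x,y)}e^{\pi in}$ and $m=r+\wt a-1-n$. Unless stated otherwise we take $n=-\la x,y\ra/2$. Then only the \emph{singular products} $a_{(j)}p$, $j>-1$, occur on the right. As usual, \eqref{eq:B} implies that annihilators of modules are ideals, and that a subspace stable under the modes of a generating set is a submodule.

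\begin{df}
Let $V$ be generated by Ising vectors $e_1,\dots,e_k$ of $\sigma$-type. A \emph{hull} of $V$ is a generalized vertex algebra $\A$ as above with $\A^0=V$, generated by vectors $\psi^i\in\A^{\ep_i}_{1/2}$. We require that the $\ep_i$ span $D$ and that
\[
q(\ep_i)=1,\qquad \psi^i_{(j)}\psi^i=\delta_{j,0}\vac\quad(j\ge0),\qquad e_i=\tfrac12\psi^i_{(-2)}\psi^i .
\]
\end{df}

The allowed modes of $\psi^i$ satisfy $\psi^i_r\psi^i_s+\psi^i_s\psi^i_r=\delta_{r+s,0}$. On the part of degree $t$ of any module,
\begin{equation}\label{eq:L0}
(e_i)_{(1)}=\frac{\la\ep_i,t\ra}{16}+\sum_{r>0}r\,\psi^i_{-r}\psi^i_r .
\end{equation}
Since $q(t+\ep_i)=q(t)+1+\la\ep_i,t\ra$, the weights of $\A^x$ lie in $q(x)/2+\Z$. A non-zero quotient of a hull is a hull of its degree zero part.

To construct hulls, let $X$ be an irreducible $L(1/2,0)$-module. Its \emph{type} $\kappa(X)$ is $1$ if $X=L(1/2,1/16)$ and $0$ otherwise. Realize $X$ as one half of the $\Z_2$-graded Fock space $\hat X=X\oplus X'$ of a fermion
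\[
\psi(z)=\sum_{r\in(1+\kappa(X))/2+\Z}\psi_rz^{-r-1/2}.
\]
Then $X'$ is the fusion product of $X$ with the simple current $L(1/2,1/2)$. The field $\psi(z)$ comes from the corresponding intertwining operator, and $X''=X$. The construction $X\mapsto\hat X$ extends to direct sums and to module maps.

\begin{lem}\label{lem:int}
Let $\Y$ be an intertwining operator of type $\binom{X_3}{X_1\,X_2}$ among irreducible $L(1/2,0)$-modules. There is an intertwining operator $\Y'$ of type $\binom{X_3'}{X_1\,X_2'}$ such that $\hat\Y=\Y\oplus\Y'$ satisfies
\begin{equation}\label{eq:psiY}
(z-w)^N\psi(z)\hat\Y(a,w)=e^{\pi iN}(w-z)^N\hat\Y(a,w)\psi(z)
\end{equation}
on $\hat X_2$, for $a\in X_1$ and all $N\in\kappa(X_1)/2+\Z$ beyond a bound depending only on $a$.
\end{lem}

\begin{proof}
We use Huang's theorem \cite{H} that intertwining operators of the Virasoro minimal models satisfy associativity and commutativity. Let $v\in X_2$, and let $v^*$ be in the graded dual of $X_3'$. The series $\la v^*,\psi(z)\Y(a,w)v\ra$ converges for $|z|>|w|>0$ and continues analytically to $zw(z-w)\ne0$. Because $L(1/2,1/2)$ is a simple current, each branch near $z=0$, respectively $z=w$, has the form
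\[
\la v^*,\Y'(a,w)\psi(z)v\ra,\qquad\text{respectively}\qquad\la v^*,\Y^\dagger(\psi(z-w)a,w)v\ra ,
\]
with intertwining operators $\Y'$ and $\Y^\dagger$ independent of the vectors. Choose $N,N'\ge0$ so that $z^N\psi(z)a$ and $z^{N'}\psi(z)v$ are power series. After multiplication by $(z-w)^Nz^{N'}$ the function is entire in $z$ and of polynomial growth, so it is a polynomial. Comparing its two expansions gives \eqref{eq:psiY} on $X_2$, once $\Y'$ is rescaled by a phase.

Apply the same argument to $\Y'$ to obtain $\Y''$. On $X_2$ we get
\[
(z_1-w)^N(z_2-w)^N\psi(z_1)\psi(z_2)\Y(a,w)=e^{2\pi iN}(w-z_1)^N(w-z_2)^N\Y''(a,w)\psi(z_1)\psi(z_2).
\]
Multiply by $z_1-z_2$ and put $z_1=z_2=z$. Since $(z_1-z_2)\psi(z_1)\psi(z_2)$ becomes the identity, $(z-w)^{2N}(\Y-\Y'')=0$. Hence $\Y''=\Y$, which is \eqref{eq:psiY} on $X_2'$.
\end{proof}

\begin{prop}\label{prop:hull}
Let $V$ be indecomposable and satisfy Condition~\ref{cond}. Then $V$ has a hull for every finite generating family of Ising vectors of $\sigma$-type. If $V$ has a conformal vector $\w$, then $\w_{(0)}=T$ and $\w_{(1)}=\Delta$ on every hull.
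\end{prop}

\begin{proof}
We first observe the following.
\begin{quote}
$(*)$ If $g$ is a $V$-module endomorphism of $\A^{\ep_j}$ commuting with $T$, then $g\psi^j=u_{(-1)}\psi^j$ for some $u\in V$ with $Tu=0$.
\end{quote}
Indeed, $(e_j)_{(1)}$ has eigenvalue $1/2$ on $g\psi^j$. By \eqref{eq:L0}, $g\psi^j=\psi^j_{-1/2}u$ with $u$ killed by the positive modes of $\psi^j$. The operator $T-(e_j)_{(0)}$ commutes with these fermion modes and kills $g\psi^j$. Hence $Tu=0$, and $(*)$ follows by skew-symmetry.

We adjoin the fermions one at a time. Suppose that $\A$ is generated by $V=\A^0$ and $\psi^1,\dots,\psi^{i-1}$, whose degrees form a basis of $D$. Put $e=e_i$. The operators $T-e_{(0)}$ and $\Delta-e_{(1)}$ commute with $\la e\ra$. Decompose $\A$ into graded irreducible $\la e\ra$-modules. The component of $Y$ belonging to three summands is an intertwining operator times a power of the variable. By the fusion rules \cite{DMZ}, the map $\tau_e$ acting by $(-1)^{\kappa(X)}$ on each summand $X$ is an automorphism of $\A$ (cf.~\cite{Mi}). It is trivial on $V$. By $(*)$, $\tau_e\psi^j=u_{(-1)}\psi^j$ with $u\in V_0\cap\ker T$ and $u^2=1$. This algebra is local, so $u=\pm1$. Thus there is a linear form $\kappa$ on $D$ such that all summands of $\A^x$ have type $\kappa(x)$.

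Let $\hat\A=\A\oplus\A'$, and give $(\A^x)'$ the degree $x+\ep$ in $D\oplus\mathbb F_2\ep$. Extend $b$ by
\[
b(\ep,x)=0,\qquad b(x,\ep)=\kappa(x),\qquad b(\ep,\ep)=1 .
\]
Extend $T-e_{(0)}$ and $\Delta-e_{(1)}$ so that they commute with $\psi(z)$. This defines $T$ and $\Delta$ on $\hat\A$. The grading restrictions persist, because the top weights of $X$ and $X'$ differ by at most $1/2$. Apply Lemma~\ref{lem:int} to every component of $Y$, keeping the same power of the variable. We obtain homogeneous fields $\hat Y(a,w)$ on $\hat\A$ which extend $Y(a,w)$ and satisfy \eqref{eq:psiY}. This relation is the required locality with $\psi(z)$, and it shows that $\hat Y(a,w)$ has the required exponents on $\A'$.

Let $\Phi$ be either $[T,\hat Y(a,w)]-\partial_w\hat Y(a,w)$, or the difference of the two sides of the locality relation for $\hat Y(a,w_1)$ and $\hat Y(p,w_2)$. Then $\Phi$ vanishes on $\A$. Moving $\psi(z)$ past $\Phi$ by \eqref{eq:psiY} shows that $\Phi\,\psi(z)v$, for $v\in\A$, is killed by a product of binomials $(w_l-z)^{N_l}$. These are invertible power series in $z$, so $\Phi\,\psi(z)v=0$. The coefficients of the $\psi(z)v$ span $\A'$, so $\Phi=0$.

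The fields $\hat Y(a,w)$ and $\psi(z)$ are therefore local and translation covariant, and they generate $\hat\A$ from $\vac$. By the existence theorem \cite[Corollary 3.3]{BK}, they make $\hat\A$ a generalized vertex algebra. Put $\psi^i=\psi_{-1/2}\vac$. After $k$ steps we have a hull.

Finally, $d=\w_{(0)}-T$ is a derivation of a hull which vanishes on $V$. With $u$ as in $(*)$ we get $0=d(\psi^j_{(0)}\psi^j)=2u$. Hence $d=0$. Then $\w_{(1)}-\Delta$ is a derivation, and it vanishes for the same reason.
\end{proof}

\section{Algebras generated by blocks}

In this section $V$ is a graded vertex algebra with $V_n=0$ for $n<0$ and $TV_0=0$, such that $Z=V_0$ is local.

\begin{df}
A subalgebra $S$ of $V$ is a \emph{block of rank $n$} if $V$ embeds, preserving weights, in a vertex superalgebra $F(n)\otimes W$ such that $S=F^+(n)\otimes\vac$, $W$ has no negative weights, $W_0=Z$ and $W_{1/2}=0$. The vectors $e_a\in S$ are the \emph{members} of $S$.
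\end{df}

For a block $S$ we have a direct sum of ideals of the Lie algebra $V_1$,
\begin{equation}\label{eq:V1}
V_1=(Z\otimes S_1)\oplus\mathfrak c_S,\qquad\mathfrak c_S=V_1\cap\mathrm{Com}(S,V).
\end{equation}
If $n\ge2$, then $S_1$ generates a subalgebra containing the conformal vector $\w_S$ of $S$. So a vector commuting with $S_1$ commutes with $S$. If $Z=\C$, then $S$ is generated by any member $e$ together with the $1/2$-eigenspace of $e_{(1)}$ on $V_1$. In that case $S$ is determined by $e$, and we write $S=S_e$.

\begin{prop}\label{prop:blocks}
Suppose that $V$ is generated by $Z$ and a family of blocks, and that no non-zero vector of $V_1$ commutes with $V$. Let $V'$ be generated by $Z$ and the blocks of rank one in the family. Then $V'_1=0$ and $V=V'\otimes U'$. Here $U'$ is the tensor product of $V_{\sqrt2R}$ for a root lattice $R$, of some $F^+(n)$ with $n=3$ or $n\ge5$, and of $V_{A_1}^{\otimes m}$ with $m\ne1$.

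If $Z=\C$, then $V$ is standard. In this case the blocks of rank two in the family are subalgebras $V_{\Z\alpha}$ generating $V_{\sqrt2R}$, those of rank four are products of two factors $V_{A_1}$, and those of the other ranks $n\ge3$ are the factors $F^+(n)$.
\end{prop}

\begin{proof}
\emph{Blocks of rank at least three.} Let $\mathfrak a$ be a simple ideal of $S_1$ for such a block. By \eqref{eq:V1}, $\mathfrak p=Z\otimes\mathfrak a$ is a direct summand of $V_1$, with a complementary ideal whose fields commute with those of $\mathfrak p$. It is perfect, and it is indecomposable because $Z$ is local. A perfect ideal is the sum of its intersections with any two complementary ideals. Hence two such summands $\mathfrak p$ either coincide or have commuting fields.

Choose one $\mathfrak a$ for each summand. By (F2) the chosen $\mathfrak a$ generate a tensor product $U_{\rm aff}$ of algebras $F^+(n)$ and $V_{A_1}$. The number of factors $V_{A_1}$ is not one, since each rank four block contributes two. Together with $Z$, $U_{\rm aff}$ generates all blocks of rank at least three.

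If $S$ has rank at most two, then $S_1$ is abelian, so $\mathfrak a=[\mathfrak a,\mathfrak a]\subset\mathfrak c_S$. Thus $S$ commutes with $U_{\rm aff}$. If $S$ has rank one, then $\mathfrak c_S=V_1$, so $S$ commutes with all blocks of higher rank.

\emph{Blocks of rank two.} Write them as $S^i=V_{\Z\alpha_i}$, where $\alpha_i\in V_1$ has norm $4$ for the $Z$-valued form $(u|v)=u_{(1)}v$. Each $\alpha_i$ is central in the Lie algebra $V_1$, and $(\alpha_i)_{(0)}$ is semisimple on $V$ with even eigenvalues. By \eqref{eq:V1}, $(\alpha_j)_{(0)}$ acts on $Ze^{\alpha_i}\cong Z$ as multiplication by $(\alpha_j|\alpha_i)$. Hence $(\alpha_j|\alpha_i)\in2\Z$.

Let $\h=\sum\C\alpha_i$ and $L=\sum\Z\alpha_i$. A vector of $\h$ orthogonal to $\alpha_i$ commutes with $S^i$. So a vector in the radical of $\h$ commutes with $V$, and is zero. Thus $L$ is a non-degenerate lattice in $\h$. Let $V''$ be generated by $Z$ and the $S^i$. The conformal vector $\w_\h$ of the Heisenberg algebra $M(1)$ of $\h$ differs from $\w_{S^i}$ by a vector commuting with $S^i$. It is therefore a conformal vector of $V''$.

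We now follow the usual reconstruction of a lattice algebra (cf.~\cite{LX}). We have $V''=\bigoplus_{\lambda\in L}M(1)\otimes\Omega_\lambda$, where the vacuum space $\Omega_\lambda$ has weight $(\lambda|\lambda)/2$ and $\Omega_0=Z$. Since $V''$ is a sum of irreducible $V_{\Z\alpha_i}$-modules,
\[
Y(e^{\pm\alpha_i},z)=E^-(\mp\alpha_i,z)E^+(\mp\alpha_i,z)\,t_i^{\pm1}z^{\pm(\alpha_i)_{(0)}}
\]
with an invertible $Z$-linear operator $t_i$. It commutes with the non-zero modes of $\h$ and maps $\Omega_\lambda$ onto $\Omega_{\lambda+\alpha_i}$. So every $\Omega_\lambda$ is free of rank one over $Z$. For $\lambda\ne0$ it is not contained in $V_0$, and hence $(\lambda|\lambda)>0$. Thus $L=\sqrt2R$ for a root lattice $R$.

As the $(\alpha_i|\alpha_j)$ are even, locality shows that the $t_i$ commute. The group they generate maps onto the free abelian group $L$, and the kernel acts by units of $Z$. Choose a splitting $\lambda\mapsto t_\lambda$. Then $e^\lambda\mapsto t_\lambda\vac$ extends to a linear isomorphism $Z\otimes V_L\to V''$ which matches the generating fields up to units of $Z$. Hence $V''=Z\otimes V_L$.

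Put $U'=V_L\otimes U_{\rm aff}$. By (F2), $V=V'\otimes U'$. The space $V'_1$ commutes with all generators of $V$, so it is zero. If $Z=\C$, then $V'$ is standard by Lemma~\ref{lem:OZ}.
\end{proof}

\section{Irreducible modules and positivity}

Let $\A$ be a hull of $V$. We write $M(0)$ for the \emph{top level} of a module $M$, that is, its lowest weight space taken over all degrees.

\begin{lem}\label{lem:span}
Let $P\subset\A$ be a graded subspace closed under singular products. Let $N_0$ be a graded subspace of a module which is killed by the $p_r$, $r>0$, and stable under the $p_0$, for $p\in P$. Then the span of the vectors $p^1_{r_1}\cdots p^l_{r_l}v$, with $p^i\in P$, $r_i<0$ and $v\in N_0$, is stable under all modes of $P$.
\end{lem}

\begin{proof}
Let $N_l$ be the span of those of length at most $l$. We prove $a_rN_l\subset N_{l+1}$ for $a\in P$, by induction on $l$ and then on $r$. This is clear if $l=0$ or $r<0$. Let $s<0$ and $v\in N_{l-1}$, and solve \eqref{eq:B} for $a_rp_sv$. The vectors $p_{s+j}v$, $a_{r-n+j}v$ and $(a_{(n+j)}p)_{r+s}v$ lie in $N_l$. The operators $a_{r-j}$ with $j\ge1$ map $N_l$ to $N_{l+1}$ by the induction on $r$. So do the $p_{s+n-j}$, because their indices are negative.
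\end{proof}

From now on put $P=\A_{\le1/2}$. It contains the generators. It is closed under singular products, because $\wt(a_{(j)}p)\le-j\le1/2$ for $a,p\in P$ and $j>-1$. For $v\in M(0)$, \eqref{eq:B} gives
\begin{align}
(a_0p_0-\zeta p_0a_0)v&=\textstyle\sum_j\binom mj(a_{(j)}p)_0v&&(n=0),\label{eq:top0}\\
a_0p_0v&=\textstyle\sum_j\binom mj(a_{(n+j)}p)_0v&&(n=-1/2\text{ or }-1).\label{eq:top1}
\end{align}
If the modes are not allowed, the left sides are zero.

\begin{lem}\label{lem:nil}
Let $M$ be a faithful irreducible $\A$-module, and let $K\subset P$ be a graded subspace such that
\begin{enumerate}
\item[\textup{(a)}] $p_{(j)}K\subset K$ for $p\in P$ and $j>-1$;
\item[\textup{(b)}] $a_{(j)}a'=0$ for $a,a'\in K$ and integers $j\ge0$;
\item[\textup{(c)}] $a_0$ is nilpotent on $M(0)$ for homogeneous $a\in K$.
\end{enumerate}
Then $K=0$.
\end{lem}

\begin{proof}
We claim that every product $a^1_0\cdots a^l_0$, with $l\ge1$ and $a^i\in K$ homogeneous of degree $x_i$, has trace zero on each $M(0)^t$ that it preserves. If all $\la x_i,x_j\ra$ vanish, the factors commute up to sign by (b) and \eqref{eq:top0}. The product is then nilpotent by (c). Otherwise take $i<j$ with $\la x_i,x_j\ra=1$ and $j-i$ minimal, and move $a^i_0$ next to $a^j_0$. By \eqref{eq:top1} and (a), the product is a combination of shorter ones on $M(0)^t$. The claim follows by induction.

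Hence the non-unital algebra generated by the $a_0$, $a\in K$, is nil on $M(0)$, and so is nilpotent. The span $N_0$ of the $a_0M(0)$ is therefore a proper subspace of $M(0)$. It is stable under the $p_0$ by \eqref{eq:top0}, \eqref{eq:top1} and (a). By Lemma~\ref{lem:span} it generates a proper submodule, so $N_0=0$.

Let $h$ be the top weight. We show $a_rM_{h+r}=0$ for all $a\in K$ by induction on $r\ge0$. For $r>0$, Lemma~\ref{lem:span} shows that $M_{h+r}$ is spanned by vectors $p_sv$ with $s<0$. Apply \eqref{eq:B} to $p_{s+n}a_{r-n}v$:
\[
\sum_j(-1)^j\binom nj\bigl(p_{s+n-j}a_{r-n+j}-\zeta a_{r-j}p_{s+j}\bigr)v=\sum_j\binom mj(p_{(n+j)}a)_{r+s}v .
\]
Here $a_{r-n+j}v$ has weight less than $h$. All other terms except $a_rp_sv$ vanish by induction, so $a_rp_sv=0$.

Thus the span $KM$ of all $a_rM$ meets $M(0)$ trivially. It is a submodule: \eqref{eq:B} gives $p_sa_rv\in KM$ by downward induction on $r$. So $KM=0$, and $K=0$ by faithfulness.
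\end{proof}

Suppose for the moment that
\begin{equation}\label{eq:good}
\A_h=0\ \text{ for }h<0,\qquad\A_0^x=0\ \text{ for }x\notin D^\perp .
\end{equation}
Let $a,p,p'\in\A_{1/2}$ have degrees $x,y,y'$, with $\la x,y\ra=1$ and $x+y+y'\in D^\perp$. Then $\la y,y'\ra=1$, and \eqref{eq:B} reduces to
\begin{equation}\label{eq:inv}
p'_{1/2}\,p_0\,a=(p'_0p)_{1/2}\,a .
\end{equation}
If $x+y+y'\notin D^\perp$, the left side is zero by \eqref{eq:good}. Hence the space of \emph{null fermions}
\[
\mathcal N(\A)=\{a\in\A_{1/2}\mid p_{(0)}a=0\text{ for all }p\in\A_{1/2}\}
\]
is stable under the $p_0$ for $p\in\A_{1/2}$.

\begin{prop}\label{prop:prim}
Suppose that $\A$ has a faithful irreducible module $M$. Then $V$ is of CFT-type and each $e_i$ is a member of a block. If $V$ is a VOA or is simple, then $V$ is standard.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:nil} three times.

\emph{Negative weights.} Suppose that the lowest weight $h$ of $\A$ is negative, and let $K=\A_h$. Conditions (a) and (b) hold by weights. Also $a_{(j)}a=0$ for $j\ge-1$, so $a_0^2=0$ on $M(0)$ by \eqref{eq:top1}. Hence $K=0$, a contradiction.

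\emph{Weight zero.} A vector $u\in V_0$ is now killed by the $\psi^i_{(j)}$, $j\ge0$. So its modes are endomorphisms of $M$. Those which change the weight vanish, and $u_0$ is a scalar. Thus $V_0=\C\vac$.

Let $a\in\A_0$ be homogeneous of degree $x$. Then $q(x)=0$, $a$ generates a commutative vertex algebra, and $a_{(-1)}a\in\C\vac$. If $a_{(-1)}a\ne0$, applying $T$ and multiplying by $a$ gives $Ta=0$. Then $Y(a,z)$ is constant. If $\la x,\ep_i\ra=1$, this forces $Y(a,z)\psi^i=0$, hence $\psi^i_0a=0$, contrary to $(\psi^i_0)^2=1/2$. So $x\in D^\perp$ whenever $a_{(-1)}a\ne0$.

Let $K$ be spanned by the homogeneous $a\in\A_0$ with $a_{(-1)}a=0$. We have just seen that it contains $\A_0^x$ for $x\notin D^\perp$. A non-zero singular product $p_{(j)}a$, with $p\in P$ of degree $y$, has $j=-1/2$ and $\la x,y\ra=1$. It lies in $\A_0^{x+y}$ with $x+y\notin D^\perp$. This proves (a), and (b) holds by weights. The zero modes of the spanning vectors have square zero by \eqref{eq:top1}, and those of the same degree commute. This gives (c). Hence $K=0$. So \eqref{eq:good} holds, and every non-zero homogeneous $u\in\A_0$ has $Tu=0$ and $u_{(-1)}u\ne0$.

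\emph{Weight one half.} Let $K=\mathcal N(\A)$. Then (a) follows from \eqref{eq:good} and \eqref{eq:inv}, and (b) is clear. For homogeneous $a\in K$ we have $\zeta=-1$ in \eqref{eq:top0}, so $2a_0^2=0$. Hence $K=0$.

Let $0\ne a\in\A^{\ep_i}_{1/2}$. Choose a homogeneous $p$ with $u=p_{(0)}a\ne0$. Then $u_{(-1)}p\in\A^{\ep_i}_{1/2}$ and $(u_{(-1)}p)_{(0)}a=u_{(-1)}u\ne0$. So the form $p_{(0)}a$ on $\A^{\ep_i}_{1/2}$ is non-degenerate, and this space generates some $F(n)$. Free fermions split off as a tensor factor \cite{GS}. Therefore the superalgebra $V\oplus\A^{\ep_i}$ equals $F(n)\otimes W$ with $W_{1/2}=0$. This gives a block with member $e_i$.

If a non-zero vector of $V_1$ commutes with $V$, it generates a proper ideal, and $V$ has no conformal vector. So the last claim follows from Proposition~\ref{prop:blocks}.
\end{proof}

If $N$ is a module with $N^x_h\ne0$, then $N$ has an irreducible subquotient $M$ with $M^x_h\ne0$. Indeed, take a submodule generated by its $(x,h)$-component, this component being non-zero of minimal dimension. Then divide by the sum of all submodules whose $(x,h)$-component is zero.

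\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take a hull $\A$ and an irreducible subquotient $M$ of it. Since $V$ is simple, $\A/\ann M$ is again a hull of $V$. Now apply Proposition~\ref{prop:prim}.
\end{proof}

Any Ising vector $e$ of $\sigma$-type can be included among the $e_i$. So the same argument shows that in a standard VOA each such $e$ is a member of a block $S_e$.

\begin{lem}\label{lem:pos}
Let $E$ be a set of Ising vectors of $\sigma$-type generating a standard VOA $U$. Suppose that $E$ is stable under the $\sigma_f$, $f\in E$, and the $\exp u_{(0)}$, $u\in U_1$. Then each $e\in E$ occurs in a finite sum $\w=\sum c_ff$ with $f\in E$ and $c_f>0$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:blocks} to the blocks $S_e$, which are permuted by the $\sigma_f$. The factor $V'$ is covered by Lemma~\ref{lem:OZ}. If $S_e$ has rank $n\ge2$, then all its members lie in $E$, because $\mathrm{SO}_n(\C)$ is transitive on unit vectors. So $\w_{S_e}$ is a sum of elements of $E$ including $e$. It remains to write the conformal vector of $U'$ as a positive combination of all the $\w_{S_e}$ of rank at least two.

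This is clear for the factors $F^+(n)$. For $S_e=V_{\Z\alpha}$, \eqref{eq:V1} shows that $\sigma_e$ acts on $\h$ as the reflection in $\alpha$. So these vectors $\pm\alpha$ form a root system spanning $\h$. On each irreducible component, $\sum\alpha_{(-1)}\alpha$ is a positive multiple of the conformal vector.

Finally, regard the blocks of rank four as the edges of a graph whose vertices are the factors $V_{A_1}$. Each $\sigma_e$ transposes the ends of its edge and fixes the other vertices. So the graph is a disjoint union of complete graphs, each with at least two vertices. On each of them, $\sum\w_{S_e}$ is a positive multiple of the conformal vector.
\end{proof}

\begin{prop}\label{prop:pos}
Let $\A$ be a hull of a VOA $V$. Then $V$ acts on every irreducible $\A$-module through a standard quotient. Moreover, \eqref{eq:good} holds and $T\A_0=0$.
\end{prop}

\begin{proof}
The first claim is Proposition~\ref{prop:prim} for $\A/\ann M$. Suppose $\A_h^x\ne0$ with $h\le0$, and take an irreducible subquotient $M$ with $M_h^x\ne0$. Fix $i$. By Lemmas \ref{lem:conf} and \ref{lem:pos}, in the quotient of $V$ acting on $M$ we have $\w=\sum c_ff$, with $c_f>0$ and with $e_i$ among the $f$. Take the trace of $\w_{(1)}$ on $M_h^x$. By (F1) and \eqref{eq:L0},
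\[
h\ge c_{e_i}\la\ep_i,x\ra/16 .
\]
Hence $h=0$ and $x\in D^\perp$, which is \eqref{eq:good}. By \eqref{eq:L0}, every $(e_i)_{(1)}$ now kills $\A_0$. So $\A_0$ commutes with $V$, and $T\A_0=\w_{(0)}\A_0=0$.
\end{proof}

\section{Classification}

Let $V\ne\C$ be an indecomposable VOA satisfying Condition~\ref{cond}. By Proposition~\ref{prop:pos}, $V$ has no negative weights and $V_0$ is central and local. So $V$ has a unique simple quotient $\bar V$, which is standard. The image in $\bar V$ of the set of all Ising vectors of $\sigma$-type of $V$ satisfies the hypotheses of Lemma~\ref{lem:pos}. Apply that lemma to each generator, average the resulting sums, and add lifts of the new terms to the generators. We may then assume that
\begin{equation}\label{eq:omega}
\w=\sum_{j=1}^kc_je_j\quad\text{in }\bar V,\qquad c_j>0\text{ for all }j .
\end{equation}
Let $\A$ be a hull for these generators.

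\subsection{The algebra $Z$}

Put $C=\{x\in D^\perp\mid q(x)=0\}$ and $Z=\A_0$. Then $C$ is a subgroup, $q$ descends to $D/C$, and $Z\subset\A^C=\bigoplus_{x\in C}\A^x$ by \eqref{eq:good}. We make two normalizations.

First, let $\beta$ be a bilinear form on $D$. Multiplying $Y$ on $\A^x\otimes\A^y$ by $(-1)^{\beta(x,y)}$ changes $b(x,y)$ by $\beta(x,y)+\beta(y,x)$ and does not change $V$ (cf.~\cite{BK}). Every alternating form arises in this way. After rescaling the $\psi^i$, we may thus assume that $b$ descends to $D/C$. Then $\A^C$ is an ordinary VOA, and $Z$ is a commutative algebra whose action commutes with all of $\A$.

Second, suppose that $u\in Z^x$ is a unit, with $x\ne0$. Units of $V_0$ have square roots, so we may assume $u^2=1$. Then $\A/(u-1)\A$ is a hull of $V$ graded by $D/\mathbb F_2x$. Repeating this, we may assume that every homogeneous element of $Z$ of non-zero degree is nilpotent. Thus $Z$ is local, and its maximal ideal $\m$ is graded.

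\begin{lem}\label{lem:free}
For each $i$, the $Z$-module $H^i=\bigoplus_{x\in\ep_i+C}\A^x_{1/2}$ has a homogeneous basis which contains $\psi^i$ and is orthonormal for the form $p_{(0)}a$.
\end{lem}

\begin{proof}
The hull $\bar\A=\A/\m\A$ has $\bar\A_0=\C\vac$. Suppose that $\mathcal N(\bar\A)^x\ne0$ for some $x\in\ep_i+C$. By Lemma~\ref{lem:span}, the submodule generated by $\mathcal N(\bar\A)$ has top weight $1/2$. Take an irreducible subquotient $M$ of it with $M^x_{1/2}\ne0$. By Proposition~\ref{prop:pos}, $V$ acts on $M$ through $\bar V$. The positive modes of all $\psi^j$ kill $M_{1/2}$. So \eqref{eq:L0} and \eqref{eq:omega} give
\[
\frac12=\frac1{16}\sum_jc_j\la\ep_j,\ep_i\ra .
\]
On the other hand, let $M'$ be an irreducible subquotient of $\bar\A$ containing a non-zero vector $v$ of degree and weight zero. The space $(M')^{\ep_i}_{1/2}$ contains $\psi^i_{-1/2}v\ne0$, on which $(e_i)_{(1)}=1/2$. Since $c_i>0$, taking the trace of \eqref{eq:omega} on this space gives
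\[
\frac12>\frac1{16}\sum_jc_j\la\ep_j,\ep_i\ra ,
\]
a contradiction.

Hence the form on $H^i/\m H^i$ is non-degenerate, and distinct degrees are orthogonal. Lift a homogeneous orthonormal basis beginning with $\psi^i$, and apply the Gram--Schmidt process over $Z$. The resulting vectors span $H^i$ by Nakayama's lemma.
\end{proof}

Such a basis generates a superalgebra $F(n_i)$, which splits off from $\A^C\oplus\A^{\ep_i+C}$ by \cite{GS}. So $S^i=F^+(n_i)$ is a $C$-graded block of $\A^C$ with member $e_i$. Let $\tilde U$ be generated by $Z$ and the $S^i$. It is a $C$-graded VOA whose degree zero part is $V$.

\begin{prop}\label{prop:split}
There is a $Z$-linear isomorphism $\tilde U\cong U\otimes Z$, where $U=\tilde U/\m\tilde U$ is standard. It can be chosen equivariant for the group $\Gamma=\mathrm{Hom}(C,\pm1)$, acting diagonally on the right side. In particular, $V\cong(U\otimes Z)^\Gamma$.
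\end{prop}

\begin{proof}
By Proposition~\ref{prop:blocks}, $\tilde U=V'\otimes U'$ with $U'$ standard and $V'_1=0$. Here $V'$ is generated by $Z$ and the $e_i$ with $n_i=1$. Let $U''$ be generated by these $e_i$ alone. We claim that $U''_0=\C\vac$.

Regard $\A$ as graded by $D/C$. Let $\Psi$ be the set of vectors $a\in\A^X_{1/2}$, $X\in D/C$, such that $a_{(0)}a=\vac$ and $\A^X_{1/2}=Za$. It contains the $\psi^i$ with $n_i=1$. Let $a,a'\in\Psi$ have degrees $X,X'$.
\begin{itemize}
\item If $X=X'$, then $a'=\pm a$, since $Z$ is local.
\item If $X\ne X'$ and $\la X,X'\ra=0$, then $a_{(0)}a'\in\A_0^{X+X'}=0$.
\item If $\la X,X'\ra=1$, then $a_0^2=1/2$ on $\A^{X'}\oplus\A^{X+X'}$. So $c=a_0a'$ generates $\A^{X+X'}_{1/2}$ over $Z$. By \eqref{eq:inv}, $(a'_0a)_{1/2}c=a'_{1/2}a_0^2a'=\frac12\vac$. By skew-symmetry, $a'_0a$ is a root of unity times $c$. Hence $c\in\C^\times\Psi$.
\end{itemize}
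Thus $\C\vac+\C\Psi$ is closed under singular products. By Lemma~\ref{lem:span} with $N_0=\C\vac$, the subalgebra it generates has weight zero space $\C\vac$. This proves the claim.

By Lemma~\ref{lem:OZ}, $U''$ is standard, and $V'=Z\otimes U''$ by (F2). So $\tilde U=U\otimes Z$ with $U=U''\otimes U'$. By Lemma~\ref{lem:conf}, the conformal vectors agree.

The group $\Gamma$ acts on $\tilde U$, on $Z$ and on $U=\tilde U/\m\tilde U$. The given action on $U\otimes Z$ and the diagonal action differ by a $1$-cocycle. Its values lie in the group $\mathcal G$ of graded $Z$-linear automorphisms which are trivial modulo $\m$. Since $\m$ is nilpotent, $\mathcal G$ is the exponential of a nilpotent Lie algebra of derivations. So it has a finite $\Gamma$-stable central series whose quotients are complex vector spaces. Hence $H^1(\Gamma,\mathcal G)$ is trivial, and the two actions are conjugate under $\mathcal G$.
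\end{proof}

We replace $\Gamma$ by its image in $\mathrm{Aut}\,U$, and $Z$ by the fixed points of the kernel. This does not change $(U\otimes Z)^\Gamma$.

\subsection{The pairs $(U,\Gamma)$}

The images $f_i\in U$ of the $e_i$ generate $U^\Gamma$. The images of the $S^i$ are the blocks $S_{f_i}$, and they generate $U$.

\begin{prop}\label{prop:pairs}
The pair $(U,\Gamma)$ is isomorphic to a product of pairs from Table~1.
\end{prop}

\begin{proof}
The group $\Gamma$ preserves each $S_{f_i}$. Join two of these blocks if they do not commute. By Proposition~\ref{prop:blocks}, $U$ is the tensor product of the subalgebras generated by the connected components. The product of the images of $\Gamma$ on these factors contains $\Gamma$ and fixes all $f_i$. It therefore has the same fixed points as $\Gamma$, and equals $\Gamma$ by (F3). So we may assume that there is only one component.

\paragraph{Case 1: the blocks have rank one.} Then $U$ is of OZ-type and is generated by the $f_i$. Hence $\Gamma=1$.

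\paragraph{Case 2: $U=V_{\sqrt2R}$ with $R$ irreducible and $S_{f_i}=V_{\Z\alpha_i}$.} An element $g\in\Gamma$ sends each $\alpha_i$ to $\pm\alpha_i$, and the sign is independent of $i$ by connectedness. If the sign is $+$, then $g$ rescales $e^{\alpha_i}$ and fixes
\[
f_i=\tfrac1{16}(\alpha_i)_{(-1)}\alpha_i+\tfrac14(\lambda_ie^{\alpha_i}+\lambda_i^{-1}e^{-\alpha_i}),\qquad\lambda_i\in\C^\times ,
\]
so $g=1$. Hence $\Gamma$ is trivial or is generated by a lift of $-1$. Every such lift is conjugate to $\theta$ under the torus.

\paragraph{Case 3: $U=V_{A_1}^{\otimes m}$ with $m\ge3$.} The blocks are the edges of a connected graph on the $m$ factors. Since $\Gamma$ preserves each edge, it preserves each vertex. So $\Gamma\subset\mathrm{PGL}_2^m$. The stabilizer of a member of $F^+(4)$ in $\mathrm{PSO}_4=\mathrm{PGL}_2^2$ is $\mathrm{SO}_3$, the graph of an isomorphism between the two factors. Identifying the factors along a spanning tree, we may assume that $\Gamma$ lies in the diagonal $\mathrm{PGL}_2$. Up to conjugacy, $\mathrm{PGL}_2$ has one elementary abelian subgroup of each of the orders $1,2,4$ and no other elementary abelian $2$-subgroup. This gives the fourth row.

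\paragraph{Case 4: every block equals $U=F^+(n)$, $n\ge3$.} Each $f_i$ is conjugate under $\mathrm{Aut}\,U=\mathrm{Aut}(\mathfrak{so}_n)$ to some $e_a$. This group is $\mathrm O_n/\{\pm1\}$ if $n\ne8$. If $n=8$, there are three families of such vectors, attached to the three $8$-dimensional representations and permuted by triality.

Suppose first that all $f_i$ are in one family, say $f_i=e_{a_i}$. Then $\Gamma\subset\mathrm O_n/\{\pm1\}$ preserves each line $\C a_i$. Lift $\Gamma$ to the stabilizer of $a_1$ in $\mathrm O_n$, and let $\C^{n_1},\dots,\C^{n_r}$ be the eigenspaces of the lift. Each $a_i$ lies in one of them, so $U^\Gamma=\bigotimes_jF^+(n_j)$. By (F3), $\Gamma$ is the whole group of sign changes.

Suppose now that $n=8$ and that two families occur. Then $\Gamma$ consists of inner automorphisms, and it preserves a non-isotropic line in both the vector representation and a half-spin representation. The center of $\mathrm{Spin}_8$ acts on these two lines by all four pairs of signs. So $\Gamma$ lifts to the stabilizer of a unit vector in each, which is the group $G_2$. An involution of $G_2$ fixes a quaternion subalgebra of the octonions $\C^8$, and so has trace zero (cf.~\cite{SV} for these facts). Hence $\C^8$ is a multiple of the regular representation of $\Gamma$, and $|\Gamma|\le8$.

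If $|\Gamma|\le2$, we are in the second row of Table~1. If $|\Gamma|=4$, use the four eigenplanes to write $F(8)=V_{\Z^4}$. Then $\Gamma=\mathrm{Hom}(D_4/Q,\pm1)$ with $Q=2\Z^4+\Z(1,1,1,1)\cong\sqrt2D_4$ and $D_4=2Q^*$. If $|\Gamma|=8$, do the same for a subgroup of order four. Any further element is a reflection in each plane, so it is a lift of $-1$ and is conjugate to $\theta$ under the torus. This gives the last row.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be an indecomposable VOA satisfying Condition~\ref{cond}. Propositions \ref{prop:split} and \ref{prop:pairs} give $V\cong(U\otimes Z)^\Gamma$ with (i). Proposition~\ref{prop:gen} and (F3) then give (ii). Conversely, (i) and (ii) imply Condition~\ref{cond} by Proposition~\ref{prop:gen}. The resulting VOA is indecomposable because $V_0=Z^\Gamma$ is local.

Now let $V=\bigoplus_kV^{(k)}$ have at least two indecomposable summands. Its Ising vectors of $\sigma$-type are the sums $\sum_ke^k$, where $e^k$ is such a vector of $V^{(k)}$. If they generate $V$, then each summand satisfies Condition~\ref{cond}. By the first part, a summand of central charge at most $1/2$ is $\C$ or $L(1/2,0)$. In these cases $V$ has at most one Ising vector and does not satisfy Condition~\ref{cond}.

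Conversely, suppose that each summand satisfies Condition~\ref{cond} and that the central charge exceeds $1/2$. The subalgebra $V^\circ$ generated by the Ising vectors of $\sigma$-type projects onto each $V^{(k)}$. So $V^\circ\cap V^{(k)}$ is an ideal of $V^{(k)}$. It contains the difference of any two Ising vectors of $\sigma$-type of $V^{(k)}$. The quotient by this ideal is therefore $L(1/2,0)$ or zero, and the central charge excludes the former. Thus $V^\circ=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $V=(U\otimes Z)^\Gamma$. Then $V_0=Z^\Gamma$, which gives (2) and the claims on weights and on the center. The VOA $V$ is a finite sum of irreducible modules over its $C_2$-cofinite conformal subalgebra $U^\Gamma$, so it is $C_2$-cofinite (cf.~\cite{ABD}). We have $V=U^\Gamma\oplus(U\otimes\m)^\Gamma$, and by (F3) the second summand vanishes only if $Z=\C$. An indecomposable rational VOA is simple, so (1) follows.

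If $V_1=0$, then (ii) forces $Z=\C$. So $V$ is of OZ-type, and the group in (3) is finite by \cite{JLY2}. If $V_1\ne0$, there are an Ising vector $e$ of $\sigma$-type and $0\ne u\in V_1$ with $\sigma_eu=-u$. For $f=\exp(tu_{(0)})e$ we get $\sigma_f\sigma_e=\exp(2tu_{(0)})$. Since $u_{(0)}\ne0$ by \eqref{eq:eue}, the group is infinite.
\end{proof}

\end{document}
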